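\documentclass[12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\begin{frontmatter}

\title{Construction of umklapp-free lattices with optimal decay of interactions and a proof of ballistic energy transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an umklapp-free lattice (UFL) for an arbitrary anharmonic potential.
The known UFLs are cubic or quartic, and their couplings decay with the distance $l$ as $1/l$ or $1/l^2$.
In the proposed lattice, the potential acts on a smooth band-limited interpolation of the strain.
Umklapp processes vanish at every order, while the normal processes are those of the Fermi--Pasta--Ulam--Tsingou (FPUT) lattice outside an arbitrarily small neighborhood of the zone boundary.
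The many-body couplings beyond distance $L$ sum to $O(e^{-\theta(L)})$ for any prescribed nondecreasing $\theta$ with $\int_1^\infty\theta(t)t^{-2}dt<\infty$, and no UFL decays faster.
Furthermore, we prove ballistic transport in the non-equilibrium steady state.
With a harmonic on-site potential, a weak bounded nonlinear force, and graded Langevin thermostats at the ends, the heat flux lies between two positive multiples of the temperature difference, independently of the size $N$.
This remains true when the interactions are truncated at distance $(\log N)^2$.
\end{abstract}
\begin{keyword}
phonon thermal transport, umklapp process, symmetry, non-equilibrium steady state
\end{keyword}
\end{frontmatter}

\section{Introduction}
One-dimensional lattices are the simplest models in which heat conduction can be related to the motion of atoms.
A harmonic lattice between two thermostats carries a flux that does not decay with its size $N$~\cite{rll}.
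Its conductivity $\kappa$ is proportional to $N$, and the transport is called ballistic.
In typical nonlinear lattices, such as the FPUT lattice, the flux is found to decay with $N$~\cite{llp,dhar}.
Peierls~\cite{peierls} attributed this resistance to umklapp processes, in which crystal momentum changes by a reciprocal lattice vector.

Lattices without such processes make it possible to test this hypothesis.
Doi and Yoshimura~\cite{dy} designed long-range lattices with a continuous symmetry in the normal mode coordinates.
Yoshimura, Doi, and Kitamura~\cite{ydk} then obtained a quartic UFL with couplings $1/l^2$.
Their simulations, with and without an on-site potential, indicate $\kappa\propto N$ up to sizes of order $L^2$, where $L$ is the truncation length.
Ono, Doi, and Nakatani~\cite{odn1} added a cubic term with couplings $[2+(-1)^l]/l$ and measured $\kappa\propto N^{0.855}$ at $L=200$.
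The same authors recently found a cubic term with $1/l^2$ decay, for which the measured exponents are $0.94$--$0.99$~\cite{odn2}.

These lattices are limited to the third and fourth orders.
Their symmetry requires the zone-boundary mode to be set to zero, and their slow decay makes them sensitive to truncation.
Moreover, the evidence for $\kappa\propto N$ is numerical.
For an isolated symmetric ring, a lower bound on the total flux has been proved under conditions on the initial data~\cite{rims}.
We are not aware of a corresponding proof for a nonlinear UFL between thermostats.

This study removes the restrictions on the order and on the zone-boundary mode, finds the fastest possible decay, and proves $\kappa\propto N$ for a class of the resulting lattices.
The key step is to allow many-body interactions.
The construction uses the fact that umklapp processes are aliasing terms, whose removal is standard in spectral methods~\cite{orszag}.
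Lewis, Kempf, and Menicucci~\cite{lkm} used Shannon interpolation to give lattice models a continuous translation symmetry; its sharp cutoff produces power-law tails.
We use instead a smooth cutoff of Ingham's type~\cite{ingham}.

Section~\ref{s2} defines the symmetry and the range of an interaction.
Section~\ref{s3} constructs the lattice, and Section~\ref{s4} shows that its decay is optimal.
Section~\ref{s5} proves ballistic transport, with details in the appendices.
Conclusions are given in Section~\ref{s6}.

\section{Definition of symmetry and interaction range}\label{s2}
Consider the Hamiltonian $H=\sum_n p_n^2/2+\Phi(q)$ with
\begin{equation}\label{ham}
\Phi(q)=\sum_n\Big[\frac{\nu^2}{2}q_n^2+\frac12(q_{n+1}-q_n)^2\Big]+V(q),\qquad \nu\ge0 .
\end{equation}
On a ring with an even number $N$ of particles, the normal mode coordinates are given by
\[
q_n=\frac1{\sqrt N}\sum_{m=-N/2+1}^{N/2}U_m e^{-2\pi\ii mn/N}.
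\]
Let $\mathcal T_\lambda$ multiply $U_m$ by $e^{-\ii m\lambda}$ for $|m|<N/2$ and leave $U_{N/2}$ fixed.
Following~\cite{odn1,odn2}, the lattice is called \emph{symmetric} if $\Phi$ is invariant under $\mathcal T_\lambda$ for every real $\lambda$.
The harmonic part has this property.

A general potential of order $s\ge3$ is
\[
V(q)=\frac1s\sum_{n_1,\dots,n_s}c(n_1,\dots,n_s)\,q_{n_1}\cdots q_{n_s},
\]
where $c$ is invariant under permutations and common shifts of its arguments.
On a ring, $n_1$ runs over one period.
We assume that $c(0,\cdot)$ is absolutely summable.
The amplitude of the process with wave numbers $k_1+\dots+k_s\in2\pi\mathbb Z$ is
\begin{equation}\label{vertex}
\Gamma(k_1,\dots,k_s)=\sum_{n_2,\dots,n_s}c(0,n_2,\dots,n_s)\,e^{-\ii(k_2n_2+\dots+k_sn_s)} .
\end{equation}
For $|k_j|<\pi$, the process is \emph{normal} if $\sum k_j=0$ and \emph{umklapp} otherwise.
The potential is \emph{umklapp-free} if all umklapp amplitudes vanish.

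We measure the range of the interaction by
\[
\tau(L)=\sum_{\operatorname{diam}\{0,n_2,\dots,n_s\}>L}|c(0,n_2,\dots,n_s)| .
\]
Truncation at distance $L$ changes every amplitude by at most $\tau(L)$.
For the potentials of~\cite{ydk,odn2}, $\tau(L)$ is of order $1/L$.
For the cubic potential of~\cite{odn1}, the sum diverges.

\section{Construction of an umklapp-free lattice with arbitrary nonlinearity}\label{s3}
Fix $0<k_0<\pi$ and a nondecreasing function $\theta\ge0$ satisfying
\begin{equation}\label{int}
\int_1^\infty\frac{\theta(t)}{t^2}\,dt<\infty .
\end{equation}
An example is $\theta(t)=t/\log^2(e+t)$.
We write $\hat f(k)=\int f(x)e^{-\ii kx}dx$.

\subsection{Analytical expression for the interpolation kernel}
Set $\Theta(t)=\theta(2t+1)+\sqrt t$ and $t_j=\inf\{t\ge1:\Theta(t)\ge j\}$.
Then $\sum_{j\ge1}1/t_j\le\int_1^\infty\Theta(t)t^{-2}dt<\infty$.
Put $b_j=e/t_j$, and choose $j_0$ so that $b=\sum_{j\ge j_0}b_j\le(\pi-k_0)/2$.
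The kernel is the classical product~\cite{ingham}
\begin{equation}\label{chi}
\chi(x)=\frac{\sin(\pi-b)x}{\pi x}\prod_{j\ge j_0}\frac{\sin b_jx}{b_jx}.
\end{equation}

\begin{lem}\label{l1}
The kernel $\chi$ is an even Schwartz function, and $|\chi(x)|\le Ce^{-\Theta(|x|)}$.
Moreover, $\hat\chi=1$ for $|k|\le k_0$, $0<\hat\chi\le1$ for $|k|<\pi$, and $\hat\chi=0$ for $|k|\ge\pi$.
\end{lem}
\begin{proof}
For $|x|\ge1$, each factor with $j_0\le j\le\Theta(|x|)$ has modulus at most $1/e$, and all others have modulus at most one.
This gives the decay.
Let $\xi$ be a sum of independent random variables, uniform on $[-b_j,b_j]$, $j\ge j_0$.
Its law has support $[-b,b]$, and $\hat\chi(k)$ is the probability that $|k-\xi|\le\pi-b$.
The stated values follow.
The decay of $\chi$ makes $\hat\chi$ smooth, so $\chi$ is a Schwartz function.
\end{proof}

\subsection{Vanishing of umklapp processes}
With $\psi(x)=\chi(x+\frac12)-\chi(x-\frac12)$, define the interpolated strain
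\begin{equation}\label{u}
u(x)=\sum_{n\in\mathbb Z}\chi(x-n-\tfrac12)(q_{n+1}-q_n)=\sum_{n\in\mathbb Z}\psi(x-n)q_n .
\end{equation}
For any $C^2$ function $W$, the proposed lattice is~\eqref{ham} with
\begin{equation}\label{V}
V(q)=\int W(u(x))\,dx .
\end{equation}
On a ring, the integral is taken over one period.
This potential replaces the FPUT potential $\sum_nW(q_{n+1}-q_n)$ and, like it, depends only on relative displacements.

\begin{thm}\label{t1}
The lattice~\eqref{ham}, \eqref{V} has the following properties.
\begin{enumerate}
\item[(i)] It is symmetric for every $W$ and every even $N$, and $V$ does not depend on $U_{N/2}$.
\item[(ii)] On a ring, $\Phi\ge N\inf_{r\in\mathbb R}[r^2/2+W(r)]$.
\item[(iii)] For $W(u)=u^s/s$, it is umklapp-free.
Each normal amplitude equals the FPUT amplitude multiplied by $\prod_j\hat\chi(k_j)$.
This factor is positive, and it equals one when all $|k_j|\le k_0$.
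\item[(iv)] For $W(u)=u^s/s$, we have $\tau(L)\le C_se^{-\theta(L)}$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\hat\psi(k)=2\ii\sin(k/2)\hat\chi(k)$ vanishes for $|k|\ge\pi$, Poisson summation gives
\begin{equation}\label{poi}
\sum_n\psi(x-n)e^{-\ii kn}=\hat\psi(-k)e^{-\ii kx},\qquad|k|\le\pi .
\end{equation}
Thus $u$ does not contain $U_{N/2}$, and $\mathcal T_\lambda$ replaces $u(x)$ by $u(x+N\lambda/2\pi)$.
This proves (i).
Parseval's identity and $|\hat\chi|\le1$ give $\int_0^Nu^2dx\le\sum_{n=1}^N(q_{n+1}-q_n)^2$, which proves (ii).

For $W=u^s/s$, the couplings are $c(n_1,\dots,n_s)=\int\prod_j\psi(x-n_j)\,dx$.
By~\eqref{vertex} and~\eqref{poi},
\[
\Gamma=\hat\psi(2\pi m-k_1)\prod_{j=2}^s\hat\psi(-k_j),\qquad k_1+\dots+k_s=2\pi m .
\]
The first factor vanishes for $m\ne0$.
For $m=0$, the FPUT amplitude is $\prod_j[-2\ii\sin(k_j/2)]$, and (iii) follows.

If the diameter of $\{n_1,\dots,n_s\}$ exceeds $L\ge1$, then for every $x$ some $j$ has $|x-n_j|>L/2$.
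For $|y|>L/2$, Lemma~\ref{l1} gives $|\psi(y)|\le Ce^{-\theta(L)}e^{-\sqrt{|y|-1/2}}$.
Apply this bound to that factor, sum over $n_2,\dots,n_s$, and integrate over $x$.
This proves (iv).
\end{proof}

For $W=\alpha u^3/3+\beta u^4/4$, all wave numbers in $W(u)$ are smaller than $4\pi$ in modulus.
The integral is then exactly the finite sum $V=\frac12\sum_{j=1}^{2N}W(u(j/2))$.
When $\beta>0$, (ii) shows that this cubic--quartic UFL has an energy per particle bounded below uniformly in $N$.

\section{Limit on the decay of the coupling constants}\label{s4}
We use Levinson's theorem in the following form~\cite[Ch.~VII]{koosis}.
Let $\mu$ be a finite complex measure on $\mathbb R$ with $\int_1^\infty t^{-2}\log|\mu|([t,\infty))\,dt=-\infty$.
If its Fourier transform vanishes on an interval, then $\mu=0$.

\begin{thm}\label{t2}
Let $s\ge3$, and let $\theta\ge0$ be nondecreasing.
A nonzero umklapp-free potential of order $s$ with $\tau(L)=O(e^{-\theta(L)})$ exists if and only if~\eqref{int} holds.
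\end{thm}
\begin{proof}
Sufficiency is Theorem~\ref{t1}.
Suppose that the integral diverges, and regard~\eqref{vertex} as a periodic function of $k_2,\dots,k_s$.
Since $2\pi/s<\pi$, it vanishes on an open box around $k_2=\dots=k_s=2\pi/s$.

Fix all variables except $k_j$.
Then $\Gamma$ is the Fourier transform of a measure $\mu$ on $\mathbb Z$ with $|\mu|([t,\infty))\le\tau(t/2)$.
By Levinson's theorem, if it vanishes on an interval of $k_j$, it vanishes for all $k_j$.
Applying this to $j=2,\dots,s$ in turn gives $\Gamma\equiv0$, and hence $c=0$.
\end{proof}

Thus the decay $\exp(-L/\log^2L)$ is possible at every order.
The decay $\exp(-L/\log L)$ is impossible at every order, and so are exponential decay and finite range.

\section{Ballistic energy transport in the proposed UFL}\label{s5}
\subsection{Model and size dependence of the thermal conductivity}
Take $N$ particles with fixed boundary conditions, $q_n=0$ for $n\notin\{1,\dots,N\}$.
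The integral~\eqref{V} now extends over $\mathbb R$.
We assume $\nu>0$, and that $W$ is smooth, $W(0)=0$, and all its derivatives of order at least one are bounded.
The strength of the nonlinearity is
\[
\varepsilon=\max_{1\le j\le4}\sup|W^{(j)}| .
\]
One example is $W=2\alpha(u-\sin u)=\alpha u^3/3+O(u^5)$.
Another is an FPUT polynomial continued smoothly so that it is linear at large strain.

Each thermostat acts on at most $n_0$ particles, where $N^\eta\le n_0\le N/3$ and $0<\eta<1$ is fixed.
The equation of motion is
\begin{equation}\label{eom}
\ddot q_n=-\partial_n\Phi-\gamma_n\dot q_n+\sqrt{2\gamma_nT_n}\,\zeta_n(t),
\end{equation}
where $\partial_n=\partial/\partial q_n$ and the $\zeta_n$ are independent standard white noises.
We set $T_n=T_\rH$ in the left half and $T_n=T_\rL$ in the right half.
The friction is
\[
\gamma_n=\frac g{n_0}a_n,\qquad a_n=a\Big(\frac n{n_0}\Big)+a\Big(\frac{N+1-n}{n_0}\Big).
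\]
Here $a(x)=1$ for $x\le3/4$, $a(x)=\exp[-(x-3/4)/(1-x)]$ for $3/4<x<1$, and $a(x)=0$ for $x\ge1$.
The total friction of each thermostat is at most $g$, as for a thermostat on a single particle.
The bulk has no friction or noise.

A \emph{steady state} is a weak limit point, as $t\to\infty$, of the law of~\eqref{eom} averaged over $[0,t]$.
The initial law may be any Schwartz density, such as a Gibbs state.
We denote steady-state averages by $\av{\cdot}$.
The heat flux and the conductivity are
\[
J=\sum_{n\le n_0}\gamma_n(T_\rH-\av{p_n^2}),\qquad\kappa=\frac{JN}{T_\rH-T_\rL}.
\]

The \emph{truncated} lattice is obtained by multiplying $\chi(x)$ by a fixed smooth function of $x/L$ that equals one for $|x|\le L/4$ and zero for $|x|\ge L/2$.
Its interactions have range at most $L+1$.

\begin{thm}\label{t3}
Fix $\nu,g>0$, $0<\eta<1$, and $0<T_-<T_+$.
There is $c_0>0$, and for each kernel~\eqref{chi} there is $\varepsilon_0>0$, with the following property.
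If $\varepsilon\le\varepsilon_0$ and $T_-\le T_\rL<T_\rH\le T_+$, then for all sufficiently large $N$ steady states exist, and every steady state satisfies
\[
c_0N\le\kappa\le gN .
\]
The same holds for the truncated lattice if $\theta(L/2)/\log N\to\infty$.
\end{thm}

For $\theta(t)=t/\log^2(e+t)$, the choice $L=(\log N)^2$ is allowed.
The nonlinearity stays fixed as $N\to\infty$, and the temperature difference may be arbitrarily small.
The constant $c_0$ does not depend on $\chi$.
In particular, it does not shrink when $k_0\to\pi$ and the window of weakened couplings closes.

\subsection{Balance of the phonon pressure}
The proof follows the flux of crystal momentum, which we call the phonon pressure.
Without umklapp processes the bulk cannot absorb crystal momentum, so the pressures in the two thermostats must nearly agree if the entropy production is small.
However, small entropy production also keeps each pressure near its equilibrium value, which increases with temperature.
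The entropy production therefore cannot be small.

Below, $C$ and $c$ denote positive constants depending only on $\nu,g,\eta,T_\pm$, and $C_\chi$ may also depend on $\chi$.
We choose $\varepsilon_0$ so that the finitely many products $C_\chi\varepsilon$ that occur are small.
The symbol $o(1)$ refers to $N\to\infty$, uniformly over steady states.
The symbol $O(N^{-\infty})$ denotes decay faster than every power.
Lemmas~\ref{l2} and~\ref{l3} also allow $T_\rH=T_\rL$.
The entropy production is
\[
\sigma=J\,(T_\rL^{-1}-T_\rH^{-1}).
\]

\begin{lem}\label{l2}
For large $N$, steady states exist, are stationary, and have finite moments of all orders.
Moreover, $\sigma\ge0$, and
\begin{equation}\label{diss}
\Big|\sum_n\gamma_n\Big\langle p_nF_n-T_n\frac{\partial F_n}{\partial p_n}\Big\rangle\Big|^2\le\sigma\sum_n\gamma_nT_n\av{F_n^2}
\end{equation}
whenever $F_n$ and $\partial F_n/\partial p_n$ are continuous with polynomial growth.
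With $w_n=a_n+N^{-24}$,
\begin{equation}\label{mom}
\av{|q|^2+|p|^2}\le N^{24},\qquad\sum_nw_n\av{q_n^2+p_n^2}\le Cn_0 .
\end{equation}
\end{lem}

Bounds by entropy production such as~\eqref{diss} are a standard tool; see, e.g.,~\cite{bllo}.
We combine~\eqref{diss} with the stationarity of $p\cdot X(q)$, where $X$ is a $C^1$ vector field with bounded derivatives:
\begin{equation}\label{vir}
\av{\nabla\Phi\cdot X}=\sum_{n,m}\av{p_np_m\partial_mX_n}-\sum_n\gamma_n\av{p_nX_n}.
\end{equation}

To define the pressure, we use a regularized version of the lattice derivative of~\cite{dwy}.
Let $R=\lceil n_0^{1/10}\rceil$.
Let $0\le\vartheta\le1$ be smooth, equal to zero on $(-\infty,1]$ and to one on $[2,\infty)$.
Define a real odd sequence by
\[
d_j=\frac1{2\pi}\int_{-\pi}^\pi\ii k\,\vartheta\big(\sqrt R(\pi-|k|)\big)e^{\ii kj}dk\quad(|j|\le R),
\]
and $d_j=0$ otherwise.
Let $P$ be the symmetric matrix $P_{nm}=(d_{n-m-1}-d_{n-m+1})/2$.

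Choose a smooth $\rho\ge0$ with integral one and support in $[1/4,1/2]$.
Put $\rho_\rH(x)=\rho(x/n_0)/n_0$ and $\rho_\rL(x)=\rho_\rH(N+1-x)$.
For $\bullet\in\{\rH,\rL\}$, the pressure in the corresponding thermostat is
\begin{equation}\label{Pi}
\Pi_\bullet=\sum_n\rho_\bullet(n)q_n(Pq)_n+\int\rho_\bullet\,[W'(u)\tilde u-W(u)]\,dx ,
\end{equation}
where $\tilde u(x)=\sum_n\tilde\psi(x-n)q_n$ and $\tilde\psi(y)=-y\psi'(y)-\psi(y)/2$.

\begin{lem}\label{l3}
$|\av{\Pi_\rH}-\av{\Pi_\rL}|\le C\sqrt\sigma+o(1)$.
\end{lem}

This is the only step that uses the absence of umklapp processes.
Next, let $\av{\cdot}_{\rm eq}$ be the Gibbs average at temperature $T_\rL$, and set
\[
S=\frac1{2\pi}\int_{-\pi}^\pi\frac{k\sin k}{\nu^2+4\sin^2(k/2)}\,dk>0 .
\]

\begin{lem}\label{l4}
For $\bullet\in\{\rH,\rL\}$,
\[
\big|\av{\Pi_\bullet}-\av{\Pi_\bullet}_{\rm eq}-S(T_\bullet-T_\rL)\big|\le C\sqrt\sigma+C_\chi\varepsilon(T_\bullet-T_\rL)+o(1).
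\]
\end{lem}

The three lemmas are proved in \ref{aA}, \ref{aB}, and \ref{aC}, for both the full and the truncated lattice.

\begin{proof}[Proof of Theorem~\ref{t3}]
Write $\Delta T=T_\rH-T_\rL$.
The Gibbs state is a steady state for equal temperatures, with $\sigma=0$.
Lemma~\ref{l3} therefore gives $\av{\Pi_\rH-\Pi_\rL}_{\rm eq}=o(1)$.
Combining this with Lemmas~\ref{l3} and~\ref{l4}, we obtain
\[
(S-C_\chi\varepsilon)\Delta T\le C\sqrt\sigma+o(1).
\]
Take $C_\chi\varepsilon_0\le S/2$.
For large $N$, it follows that $\sigma\ge c(\Delta T)^2$.
Since $\sigma=J\Delta T/(T_\rH T_\rL)$, we have $J\ge c_0\Delta T$.

For the upper bound, take $F_n=p_n$ for $n\le n_0$ and $F_n=0$ otherwise in~\eqref{diss}.
This gives $J^2\le\sigma T_\rH(gT_\rH-J)$.
Dividing by $J>0$ and rearranging yields $J\le g\Delta T$.
\end{proof}

\section{Conclusion}\label{s6}
We constructed a UFL for every anharmonic potential, with no constraint on the zone-boundary mode.
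Its couplings decay almost exponentially, and condition~\eqref{int} describes exactly which decay rates a UFL can have.
The construction uses many-body interactions in place of pair interactions.

We also proved $c_0N\le\kappa\le gN$ in the non-equilibrium steady state, even with a truncation length $(\log N)^2$.
For these lattices, this confirms Peierls's hypothesis that normal processes alone do not make the heat flux decay with size.
The transport theorem requires an on-site potential, a weak bounded nonlinear force, and graded thermostats of fixed total friction.
It does not cover the polynomial lattices simulated in~\cite{ydk,odn1,odn2}.
Its extension to $\nu=0$ and to unbounded forces remains open.

\appendix
\section{Details of the steady state}\label{aA}
We prove Lemma~\ref{l2}.
Write the harmonic potential as $q\cdot Kq/2$, so that $\nu^2\le K\le4+\nu^2$.
Note that $|\partial_nV|\le C_\chi\varepsilon\le1$.

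\emph{Moments.}
We first estimate the decay of the damped harmonic lattice by the comparison argument of~\cite{haraux}.
Let $p^0$ be the momentum of the undamped harmonic solution with energy $E_0$.
The frequencies $\pm\omega_j$ of the lattice are separated by at least $cN^{-2}$.
Every normalized eigenvector of $K$ has squared first component at least $cN^{-3}$.
Expanding $p_1^0$ in modes, the cross terms give
\[
\int_0^{N^4}(p_1^0)^2dt\ge c(N^4-CN^3)N^{-3}E_0\ge cNE_0 .
\]
Let $\mathcal E=\int_0^{N^4}\sum_n\gamma_np_n^2\,dt$ be the energy lost by the damped solution with the same initial data.
Duhamel's formula gives $|p-p^0|^2\le CN^4\mathcal E$ on this interval.
Since $\gamma_1\ge g/N$, the integral above is at most $CN^8\mathcal E$.
Hence $\mathcal E\ge cN^{-7}E_0$, and the damped propagator has norm at most $C\exp(-ct/N^{11})$.

Apply variation of constants to~\eqref{eom}, with $|\nabla V|\le\sqrt N$ and a Gaussian noise term.
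All moments are bounded uniformly in time, and the second moment is eventually at most $CN^{23}$.
The Krylov--Bogoliubov argument gives existence and stationarity, and the first bound in~\eqref{mom} follows.
Averages of continuous functions of polynomial growth converge along the sequence that defines a steady state.
Stationarity of $H$ gives
\begin{equation}\label{bal}
\sum_n\gamma_n(T_n-\av{p_n^2})=0,\qquad\sigma=\sum_n\gamma_n\big(\av{p_n^2}/T_n-1\big).
\end{equation}

\emph{Entropy production.}
The noise is additive, and the drift has bounded derivatives and constant divergence.
Thus the flow and its inverse have deterministic bounds on their derivatives, and the density $f_t$ remains a Schwartz function.
Integration by parts in the Fokker--Planck equation gives
\begin{align*}
\mathcal D_t&:=\sum_n\gamma_nT_n\int\frac{(\partial f_t/\partial p_n+p_nf_t/T_n)^2}{f_t}\\
&=-\frac d{dt}\int f_t\log f_t+\sum_n\gamma_n\int\Big(\frac{p_n^2}{T_n}-1\Big)f_t .
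\end{align*}
To justify it, replace $\log f_t$ by $\log(f_t+\delta)$ and let $\delta\to0$.
The moment bound keeps $\int f_t\log f_t$ bounded below.
By~\eqref{bal}, the time averages of $\mathcal D_t\ge0$ therefore have upper limit at most $\sigma$ along the defining sequence.
Finally,
\[
\int\Big(p_nF_n-T_n\frac{\partial F_n}{\partial p_n}\Big)f_t=T_n\int F_n\Big(\frac{\partial f_t}{\partial p_n}+\frac{p_nf_t}{T_n}\Big).
\]
Multiply by $\gamma_n$, sum over $n$, and average over time.
The Cauchy--Schwarz inequality and passage to the limit give~\eqref{diss}.

\emph{Energy in the thermostats.}
Equation~\eqref{bal} and the first bound in~\eqref{mom} give $\sum w_n\av{p_n^2}\le Cn_0$.
The function $a^{1/j}$ is Lipschitz for every $j\ge1$.
Fix $j\ge48/\eta$.
The number $w_n^{1/j}$ is the $\ell^j$ norm of the pair $(a_n^{1/j},N^{-24/j})$.
It is therefore at least $n_0^{-1/2}$, and it changes by at most $C/n_0$ per site.
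Hence
\begin{equation}\label{slow}
w_m/w_n=1+o(1)\qquad(|n-m|\le2R).
\end{equation}
It follows that $\sum w_nq_n(Kq)_n\ge(\nu^2-o(1))\sum w_nq_n^2$.

Take $X_n=w_nq_n$ in~\eqref{vir}.
Stationarity of $q_n^2$ gives $\av{p_nq_n}=0$, so
\[
(\nu^2-o(1))\sum_nw_n\av{q_n^2}\le\sum_nw_n\av{p_n^2}+\sum_nw_n\av{|q_n|}.
\]
Since $\sum w_n\le Cn_0$, the second bound in~\eqref{mom} follows.\qed

\section{Derivation details of the pressure balance}\label{aB}
We prove Lemma~\ref{l3}.
Let $I_\rH=\{1\le n\le3n_0/4\}$, let $I_\rL$ be its mirror image, and put $I=I_\rH\cup I_\rL$.
On $I$, we have $a_n=1$.

\emph{Properties of $d$.}
The $j$th derivative of $\ii k\,\vartheta(\sqrt R(\pi-|k|))$ is $O(R^{j/2})$.
Discarding its Fourier coefficients beyond $R$ therefore changes it, and each of its derivatives, by $O(N^{-\infty})$.
In particular, convolution with $d$ has norm at most $4$ on $\ell^2$.
The symbol of $P$ is
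\begin{equation}\label{Psym}
\hat P(k)=k\sin k\;\vartheta\big(\sqrt R(\pi-|k|)\big)+O(N^{-\infty}).
\end{equation}
Both $\hat P$ and $\hat P'$ are bounded uniformly in $N$, because $|\sin k|\le2/\sqrt R$ where $\vartheta'\ne0$.
By Parseval's identity and the Cauchy--Schwarz inequality, $\sum_m|P_{nm}|\le C$.

The function $\hat\psi$ vanishes to infinite order at $\pm\pi$ and is zero beyond.
Taking Fourier transforms thus shows that
\begin{equation}\label{key}
\sum_jd_j\psi(y-j)=\psi'(y)+e_1(y),\qquad\sum_jjd_j\psi(y-j)=-\psi(y)+e_2(y),
\end{equation}
where $|e_1|+|e_2|=O(N^{-\infty})(1+|y|)^{-m}$ for every $m$.

For the truncated lattice, use $|\chi(x)|\le Ce^{-\theta(L/2)}e^{-\sqrt{|x|}}$ for $|x|\ge L/4$.
Landau's inequality on a half-line, $\sup|\chi'|^2\le4\sup|\chi|\sup|\chi''|$, gives the same bound for $\chi'$ with halved exponents.
Truncation therefore changes $\psi$ and $\psi'$ by errors of the same size as $e_1$, and~\eqref{key} still holds.
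The proofs of Lemmas~\ref{l2}--\ref{l4} use $\psi$ only through~\eqref{key} and the rapid decay of $\psi$ and $\psi'$.

\emph{Friction.}
Let $\phi(x)=\int_{-\infty}^x(\rho_\rH-\rho_\rL)$, which equals one in the bulk and zero near both ends.
Define the antisymmetric matrix
\[
A_{nm}=\tfrac12[\phi(n)+\phi(m)]\,d_{n-m}.
\]
It has range $R$ and norm at most $4$, and it vanishes near the ends.
For $X=Aq$, the first term on the right of~\eqref{vir} is zero.
Splitting the lattice into blocks of length $R$ and using~\eqref{slow} gives $\sum w_n(Aq)_n^2\le C\sum w_nq_n^2$.
Now~\eqref{diss} with $F_n=(Aq)_n$, together with~\eqref{mom}, yields
\begin{equation}\label{fric}
|\av{\nabla\Phi\cdot Aq}|\le C\sqrt\sigma .
\end{equation}

\emph{Harmonic force.}
We have $Kq\cdot Aq=\frac12q\cdot(KA-AK)q$.
With $j=n-m$,
\begin{align*}
(KA-AK)_{nm}={}&\tfrac12d_{j-1}[\phi(n)-\phi(n-1)+\phi(m+1)-\phi(m)]\\
&-\tfrac12d_{j+1}[\phi(n+1)-\phi(n)+\phi(m)-\phi(m-1)].
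\end{align*}
This equals $2\phi'(n)P_{nm}+O(R/n_0^2)$.
The error vanishes unless $n,m\in I$ and $|j|\le R+1$.
Consequently,
\[
Kq\cdot Aq=\sum_n\phi'(n)q_n(Pq)_n+O\Big(R^2n_0^{-2}\sum_{m\in I}q_m^2\Big).
\]

\emph{Nonlinear force.}
We have
\[
\nabla V\cdot Aq=\int W'(u(x))\sum_{n,m}\psi(x-n)A_{nm}q_m\,dx .
\]
For $|n-m|\le R$, Taylor's formula gives
\[
\tfrac12[\phi(n)+\phi(m)]=\phi(x)+\phi'(x)\Big(\frac{n+m}2-x\Big)+r,
\]
with $|r|\le Cn_0^{-2}(R+|x-n|)^2$.
Moreover, $r=0$ if $m\notin I$ and $|x-n|\le R$.
The contribution of $r$ is thus at most
\[
C_\chi R^3n_0^{-2}\sum_{m\in I}|q_m|+O(N^{-\infty})|q| .
\]
With $y=x-m$ and $j=n-m$, we have $(n+m)/2-x=j/2-y$.
By~\eqref{key}, the other two terms contribute
\[
\int W'(u)(\phi u'+\phi'\tilde u)\,dx=\int\phi'\,[W'(u)\tilde u-W(u)]\,dx ,
\]
up to $O(N^{-\infty})|q|$.

Adding the two forces and using~\eqref{mom}, we obtain
\[
\av{\nabla\Phi\cdot Aq}=\av{\Pi_\rH-\Pi_\rL}+O(R^3/n_0)+O(N^{-\infty}).
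\]
Since $R^3/n_0\to0$, \eqref{fric} completes the proof.\qed

\section{Derivation details of the pressure in a thermostat}\label{aC}
We prove Lemma~\ref{l4}.
It is a quantitative form of the principle that a stationary state with Maxwellian momenta is a Gibbs state~\cite{ffl}.
We use the generator form of Stein's method~\cite{barbour}, with gradient estimates of the kind used for weakly coupled spin systems~\cite{sz}.

Fix $\bullet$, and write $T=T_\rL$.
Define the weights
\[
v_n=n_0^{-1}\big(1+\operatorname{dist}(n,\operatorname{supp}\rho_\bullet)/\sqrt{n_0}\big)^{-\ell}.
\]
The fixed integer $\ell\ge2$ is so large that $v_n\le N^{-27}$ for $n\notin I_\bullet$.
Then $\sum v_n\le C$ and $v_m\le v_n(1+|n-m|/\sqrt{n_0})^\ell$.
For a vector field $X$, set
\[
\|X\|_0=\max_n\frac{\sup|X_n|}{v_n},\qquad
\|X\|_1=\max_n\frac1{v_n}\sum_m\big(\sup|\partial_mX_n|+\sup|\partial_nX_m|\big).
\]

\emph{Step 1: approximate equilibrium identity.}
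Suppose that $\|X\|_1\le C$ and $|X_n(0)|\le Cv_n$.
We claim that
\begin{equation}\label{kms}
|\av{\nabla\Phi\cdot X-T_\bullet\dv X}|\le C\sqrt\sigma+o(1).
\end{equation}
The matrix $(\sup|\partial_mX_n|)$ has row and column sums at most $C/n_0$.
By Schur's test, its operator norm is at most $C/n_0$.
Its entries with an index outside $I_\bullet$ are at most $CN^{-27}$.

By~\eqref{mom}, it follows that $\sum\av{X_n^2}\le C/n_0$.
The friction term in~\eqref{vir} is therefore $O(1/n_0)$.
Also by~\eqref{mom}, the terms with an index outside $I_\bullet$ contribute $o(1)$ to the double sum in~\eqref{vir} and to $\dv X$.

For $n\in I_\bullet$, put $F_n=\sum_{m\in I_\bullet}p_m\partial_mX_n$, and let $F_n=0$ otherwise.
Then $\partial F_n/\partial p_n=\partial_nX_n$ on $I_\bullet$, and $\sum\av{F_n^2}\le C/n_0$.
Since $\gamma_n=g/n_0$ on $I_\bullet$, \eqref{diss} gives
\[
\Big|\sum_{n\in I_\bullet}\av{p_nF_n-T_\bullet\partial_nX_n}\Big|\le C\sqrt\sigma .
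\]
Together with~\eqref{vir}, this proves~\eqref{kms}.

\emph{Step 2: removal of the unbounded terms.}
Let $G=K^{-1}$, and let $\rho_\bullet$ also denote the diagonal matrix $(\rho_\bullet(n))$.
Define
\begin{gather*}
X^{(1)}=G\rho_\bullet Pq,\qquad X^{(2)}=GZ,\\
Z_n=\int\rho_\bullet(x)W'(u(x))\tilde\psi(x-n)\,dx-(P\rho_\bullet G\nabla V)_n,\\
Y=T\dv X^{(2)}-\nabla V\cdot X^{(2)}-\int\rho_\bullet W(u)\,dx .
\end{gather*}
Substituting $\nabla\Phi=Kq+\nabla V$ and using the symmetry of $G$ and $P$, we find
\begin{equation}\label{dec}
\Pi_\bullet=\nabla\Phi\cdot(X^{(1)}+X^{(2)})-T\dv X^{(2)}+Y .
\end{equation}
These quantities satisfy
\begin{equation}\label{tree}
\|X^{(1)}\|_1\le C,\qquad
\|X^{(2)}\|_0+\|X^{(2)}\|_1+\|\nabla Y\|_0+\|\nabla Y\|_1\le C_\chi\varepsilon .
\end{equation}

To see this, note that $G$ decays exponentially because $\nu>0$, and that $P$ has range $R+1$ and bounded absolute row sums.
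Thus each of the kernels $G,P,\psi,\tilde\psi$ is bounded.
Each also has a bounded absolute sum, or integral, in either variable after multiplication by $(1+|x-y|/\sqrt{n_0})^\ell$, where $x,y$ are its two arguments.

Every expression in~\eqref{tree} is a finite sum of terms of the following form.
A term contains one factor $\rho_\bullet$, and kernels that connect all its positions and indices.
Except for $X^{(1)}$, it also contains at least one factor $W^{(j)}$, always with $1\le j\le4$.
Choose a spanning tree of these kernels and bound the remaining kernels by constants.
Use $\rho_\bullet(x)\le Cv_n(1+|x-n|/\sqrt{n_0})^\ell$, and distribute the last factor along the path from $x$ to the fixed index $n$.
Summing from the leaves toward $n$ gives~\eqref{tree}.

The divergence of $X^{(1)}$ is the constant $\sum_n\rho_\bullet(n)(PG)_{nn}$.
Within distance $R+1$ of $\operatorname{supp}\rho_\bullet$, the matrix $G$ differs from the Green function of the infinite lattice by $O(e^{-cn_0})$.
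Since $\sum_n\rho_\bullet(n)\to1$, \eqref{Psym} gives
\begin{equation}\label{divS}
\dv X^{(1)}=S+o(1).
\end{equation}

\emph{Step 3: Poisson equation.}
Let $\mathcal A=T\sum_n\partial_n^2-\nabla\Phi\cdot\nabla$.
Its Markov semigroup preserves the Gibbs distribution of $q$ and contracts the supremum norm.
Put $f=e^{t\mathcal A}Y$.
The derivatives of $f$ are bounded on finite time intervals, because those of $Y$ and $\nabla\Phi$ are bounded.

Denote derivatives in $q$ by subscripts, and write $\Phi_{nm}=(2+\nu^2)\delta_{nm}+B_{nm}$.
For small $\varepsilon$ and large $N$,
\[
\sum_m\sup|B_{nm}|\,(1+|n-m|/\sqrt{n_0})^\ell\le2+\nu^2/2,\qquad
\sum_{m,j}\sup|V_{nmj}|\,v_j\le C_\chi\varepsilon v_n .
\]
Differentiating $\partial_tf=\mathcal Af$ gives
\begin{align*}
\partial_tf_n&=(\mathcal A-2-\nu^2)f_n-\sum_jB_{nj}f_j,\\
\partial_tf_{nm}&=(\mathcal A-4-2\nu^2)f_{nm}-\sum_j\big(B_{nj}f_{jm}+B_{mj}f_{nj}+V_{nmj}f_j\big).
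\end{align*}
Apply Duhamel's formula, take suprema over $q$, and sum the second equation over $m$.
Gronwall's inequality then yields
\begin{align*}
\|\nabla f(t)\|_0&\le e^{-\nu^2t/2}\|\nabla Y\|_0,\\
\|\nabla f(t)\|_1&\le e^{-\nu^2t}\|\nabla Y\|_1+C_\chi\varepsilon\int_0^te^{-\nu^2(t-t')}\|\nabla f(t')\|_0\,dt'.
\end{align*}
Since $\av{f(t)}_{\rm eq}=\av{Y}_{\rm eq}$, the integral $h=\int_0^\infty(f(t)-\av Y_{\rm eq})\,dt$ converges locally uniformly with two derivatives.
It satisfies
\begin{equation}\label{h}
-\mathcal Ah=Y-\av Y_{\rm eq},\qquad\|\nabla h\|_0+\|\nabla h\|_1\le C_\chi\varepsilon .
\end{equation}

\emph{Step 4: conclusion.}
Set $X=X^{(1)}+X^{(2)}+\nabla h$.
By~\eqref{dec} and~\eqref{h}, $\Pi_\bullet$ differs from $\nabla\Phi\cdot X-T\dv X$ by a constant.
The latter expression has zero Gibbs average, by integration by parts.
Therefore
\[
\Pi_\bullet-\av{\Pi_\bullet}_{\rm eq}=(\nabla\Phi\cdot X-T_\bullet\dv X)+(T_\bullet-T_\rL)\dv X .
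\]
By~\eqref{tree} and~\eqref{h}, $X$ satisfies the hypotheses of Step~1, with a constant independent of $\chi$ once $C_\chi\varepsilon\le1$.
The same bounds and~\eqref{divS} give $|\dv X-S|\le C_\chi\varepsilon+o(1)$.
Taking the steady-state average and using~\eqref{kms} proves Lemma~\ref{l4}.\qed

\end{document}
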